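\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\bracket}[1]{\langle #1\rangle}
\DeclareMathOperator{\vecvol}{\overrightarrow{\mathrm{Vol}}}

\begin{document}

\title{The smallest shadow of a neck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuperberg conjectured that flat necks uniquely minimize the energy of the
directed volume in an inner product space of signature $(a,b)$. He proved this
for $\min(a,b)\le 2$, using Paneitz's theory of invariant cones in Lie
algebras. We give one short, elementary proof of all of these cases: project
the neck onto the plane where its shadow is smallest. The same choice of plane
settles the further case $a=3$ and shows that flat necks are local minima in
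every signature.
\end{abstract}

Let $V$ be a real vector space with an inner product
$\bracket{\,\cdot\,,\,\cdot\,}$ of signature $(a,b)$, where $a\ge1$. We say
that $V$ has $a+b$ dimensions. Put $Q(v)=\bracket{v,v}$ and
$$H^+=\{v\in V \mid Q(v)=1\}\cong S^{a-1}\times\R^b .$$
A subspace is \emph{spacelike} if $Q$ is positive definite on it. A
\emph{neck} is a closed $C^1$ submanifold $N\subset H^+$ with spacelike tangent
spaces whose inclusion is a homotopy equivalence; in particular $\dim N=a-1$.
The neck is \emph{flat} if $N=P\cap H^+$ for a spacelike $a$--plane $P$. (All
planes pass through the origin.)

The \emph{directed volume} $\vecvol N\in\Wedge^aV$ is the integral of the
tangent $a$--vector over any chain bounded by $N$. By Stokes' theorem, its
coefficients in linear coordinates $z_i$ on $V$ are
\begin{equation}\label{e:coeff}
\int_N z_{i_1}\,dz_{i_2}\wedge\dots\wedge dz_{i_a}.
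\end{equation}
Equivalently, in terms of local parametrizations $p(t)$ of $N$,
\begin{equation}\label{e:cone}
\vecvol N=\frac1a\int_N p\wedge\frac{\partial p}{\partial t_1}\wedge\dots
\wedge\frac{\partial p}{\partial t_{a-1}}\,dt .
\end{equation}
When $a=1$, this is the difference of the two points of $N$. The inner product
extends to $\Wedge^aV$ by
$$\bracket{u_1\wedge\dots\wedge u_a,\;w_1\wedge\dots\wedge w_a}
=\det\bracket{u_i,w_j},$$
and $Q(\vecvol N)$ is the \emph{energy} of $N$. It does not depend on the
orientation of $N$. A flat neck has energy $v_a^2$, where $v_a$ is the volume
of the unit ball in $\R^a$.

\begin{conjecture}[Kuperberg \cite{K99}]\label{c:neck}
Every neck satisfies
$$Q(\vecvol N)\ge v_a^2,$$
with equality only if $N$ is flat.
\end{conjecture}

The conjecture comes from the Mahler problem. A smooth, positively curved,
symmetric convex body $K\subset\R^n$ determines a neck in $n+n$ dimensions,
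whose energy is proportional to the volume of a subset of $K\times K^\circ$.
The main theorem of \cite{K99} is the following.

\begin{theorem}[Kuperberg]\label{th:main}
Conjecture~\ref{c:neck} holds if $\min(a,b)\le2$.
\end{theorem}

The original proof goes case by case. In $n+2$ and $2+n$ dimensions it regards
the directed volume, or its Hodge dual, as an element of the Lie algebra
$\mathrm{so}(V)$. It then obtains a normal form for this element from Paneitz's
classification of invariant convex cones \cite{P81,P83}.

Kuperberg later proved the bottleneck conjecture for convex bodies by means of
a linking integral for one spacelike and one timelike neck \cite{K08}.
Berndtsson shortened the resulting estimate of the Mahler volume \cite{B21},
and a proof of the symmetric Mahler conjecture has now been announced
\cite{O26}. Conjecture~\ref{c:neck} is a different statement, which \cite{K08}
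records as open for $a,b>2$.

In this paper we prove Theorem~\ref{th:main}, including its equality case,
with no Lie theory and no division into cases. The complete proof consists of
the two lemmas of Section~\ref{s:shadows} and the paragraph in
Section~\ref{s:main}. Two ingredients are Kuperberg's and are reproved here:
every shadow of a neck covers the unit ball, and one should look for a frame in
which no term of the energy is negative. What is new is how the frame is found.
A normal form is more than one needs. Only one component of the directed volume
has to vanish, and that component is the derivative of the volume of the
shadow.

Making a first-order term vanish by minimizing over a symmetric space is a
familiar device, as in the work of Kempf and Ness \cite{KN79}. In Lorentzian
signature, Hu, Ma and Zhang \cite{HMZ26} also consider a projection of least
volume, for a different functional and problem.

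The method has two further consequences, which are not needed for
Theorem~\ref{th:main}. We have not found the first in the literature. The
second is argued in \cite{K99} by computing a second variation.

\begin{theorem}\label{th:three}
Conjecture~\ref{c:neck} holds if $a=3$, for every $b$.
\end{theorem}

\begin{theorem}\label{th:local}
In every signature, Conjecture~\ref{c:neck} holds for all necks in some $C^1$
neighborhood of each flat neck.
\end{theorem}

\section{Reformulation by shadows}\label{s:shadows}

Throughout, $N$ is a neck and $\omega=\vecvol N$. A spacelike $a$--plane $P$
splits $V$ as $P\oplus P^\perp$, with $Q(x,y)=|x|^2-|y|^2$ for Euclidean norms
on the two summands. It also splits $\omega$ into orthogonal components
$$\omega_k\in\Wedge^{a-k}P\otimes\Wedge^kP^\perp,
\qquad 0\le k\le\min(a,b).$$
Each factor from $P^\perp$ contributes a minus sign to the energy, so that
\begin{equation}\label{e:signs}
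Q(\omega)=|\omega_0|^2-|\omega_1|^2+|\omega_2|^2-|\omega_3|^2+\cdots .
\end{equation}

The spacelike $a$--planes are exactly the graphs $P_L$ of the linear maps
$L\colon P\to P^\perp$ with operator norm $\|L\|<1$. Orient $P$ and choose a
positive orthonormal basis $e_1,\dots,e_a$. For any linear map
$L\colon P\to P^\perp$, put
$$\xi_L=(e_1+Le_1)\wedge\dots\wedge(e_a+Le_a).$$
This $a$--vector does not depend on the choice of such a basis, and
\begin{equation}\label{e:det}
\bracket{\xi_A,\xi_L}=\det(I-L^TA).
\end{equation}

\subsection{Every shadow covers the ball}

Let $S$ be the unit sphere of $P$. Its measure $d\theta$ has total mass $av_a$.

\begin{lemma}\label{l:graph}
The neck has a $C^1$ parametrization
$$p(\theta)=\bigl(R(\theta)\theta,\,f(\theta)\bigr),
\qquad R=\sqrt{1+|f|^2},\qquad\theta\in S.$$
The span of $p$ and $T_pN$ is the graph of a map $A=A(\theta)$ with $\|A\|<1$.
If $N$ is oriented by this parametrization, then
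\begin{equation}\label{e:omega}
\omega=\frac1a\int_S R^a\,\xi_A\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $p=(x,y)\in N$. Since $Q(p)=1$ and $T_pN$ is spacelike and orthogonal to
$p$, together they span a spacelike $a$--plane $P_A$. This plane projects
isomorphically to $P$, so the projection of $T_pN$ is a hyperplane transverse
to $x$. Hence $(x,y)\mapsto x/|x|$ is a local diffeomorphism from $N$ to $S$,
and by compactness a covering map. It is also a homotopy equivalence, because
both $N\to H^+$ and $H^+\to S$ are. It is therefore a diffeomorphism, and its
inverse is the parametrization.

The integrand of \eqref{e:cone} lies in $\Wedge^aP_A$, so it is a multiple of
$\xi_A$. Its component in $\Wedge^aP$ is
$$R\theta\wedge\partial_1(R\theta)\wedge\dots\wedge\partial_{a-1}(R\theta)
=R^a\,\theta\wedge\partial_1\theta\wedge\dots\wedge\partial_{a-1}\theta,$$
which identifies the multiple and gives \eqref{e:omega}.
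\end{proof}

Write $s(P)=|\omega_0|$. This is the volume of the \emph{shadow} of $N$, by
which we mean the region of $P$ enclosed by the projection of $N$. Since
$R\ge1$, equation \eqref{e:omega} gives
\begin{equation}\label{e:shadow}
s(P)=\frac1a\int_S R^a\,d\theta\ \ge\ v_a .
\end{equation}
Equality holds only if $f=0$, that is, only if $N=P\cap H^+$.

\subsection{The smallest shadow}

\begin{lemma}\label{l:min}
The function $s$ attains a minimum on the set of spacelike $a$--planes. If $P$
is a minimizing plane, then $\omega_1=0$.
\end{lemma}

\begin{proof}
Start with any $P$. By \eqref{e:det} and \eqref{e:omega},
\begin{equation}\label{e:num}
\bracket{\omega,\xi_L}=\frac1a\int_S R^a\det(I-L^TA)\,d\theta .
\end{equation}
This is positive on the whole closed ball $\|L\|\le1$, because there
$\|L^TA\|<1$. By compactness it has a positive lower bound on that ball. For
$\|L\|<1$, the unit $a$--vector of $P_L$ is $\xi_L/\sqrt{Q(\xi_L)}$, so
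\begin{equation}\label{e:ratio}
s(P_L)=\frac{\bracket{\omega,\xi_L}}{\sqrt{\det(I-L^TL)}} .
\end{equation}
The denominator tends to $0$ as $\|L\|\to1$. Thus $s(P_L)\to\infty$ at the
boundary of the ball, and $s$ attains a minimum.

Now take $P$ to be a minimizing plane, so that $L=0$ is a critical point of
\eqref{e:ratio}. The denominator is $1+O(\|L\|^2)$, so the linear part of the
numerator vanishes:
$$\Bigl\langle\omega_1,\ \sum_{i=1}^a
e_1\wedge\dots\wedge Le_i\wedge\dots\wedge e_a\Bigr\rangle=0
\qquad\text{for all }L.$$
As $L$ varies, the sum runs through all of $\Wedge^{a-1}P\otimes P^\perp$, on
which the inner product is definite. Hence $\omega_1=0$.
\end{proof}

\section{Proofs in nearly definite signatures}

\subsection{Dimensions $a+b$ with $a\le2$ or $b\le2$}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $P$ be a plane with the smallest shadow. Then $\omega_1=0$ by
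Lemma~\ref{l:min}, while $\omega_k=0$ for $k\ge3$ because $\min(a,b)\le2$. By
\eqref{e:signs} and \eqref{e:shadow},
$$Q(\omega)=s(P)^2+|\omega_2|^2\ge v_a^2 .$$
Equality forces $s(P)=v_a$, and then $N=P\cap H^+$ is flat.
\end{proof}

\subsection{Dimensions $3+n$}

\begin{proof}[Proof of Theorem~\ref{th:three}]
Choose the same plane $P$. The only negative term left in \eqref{e:signs} is
$-|\omega_3|^2$. Extend $\theta\in S$ to a positive orthonormal basis
$\theta,\tau_1,\tau_2$ of $P$. The component of $\xi_A$ in $\Wedge^3P^\perp$ is
$A\theta\wedge A\tau_1\wedge A\tau_2$. Since $p$ lies in the graph of $A$, we
have $A\theta=f/R$, so this component has norm at most $|f|/R$. By
\eqref{e:omega},
$$|\omega_3|\le m:=\frac13\int_S R^2|f|\,d\theta .$$
The Cauchy--Schwarz inequality and the identity $R^2-|f|^2=1$ now give
\begin{align*}
Q(\omega)\ge s(P)^2-m^2
&=\frac19\int_S R^2(R-|f|)\,d\theta\int_S R^2(R+|f|)\,d\theta\\
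&\ge\Bigl(\frac13\int_S R^2\,d\theta\Bigr)^2\ge v_3^2 .
\end{align*}
Equality forces $R=1$ everywhere, so that $N$ is flat.
\end{proof}

\subsection{The remaining cases}

We do not prove Conjecture~\ref{c:neck} when $a\ge4$ and $b\ge3$. The two
lemmas hold in those signatures as well, and they leave only the negative terms
$-|\omega_3|^2,-|\omega_5|^2,\dots$ to be controlled. The next section controls
them near a flat neck.

\section{Stability of flat necks}

Define the \emph{slope} of $N$ over $P$ to be $\delta=\max_S\|A\|$. It tends to
$0$ as $N$ tends to $P\cap H^+$ in the $C^1$ topology.

\begin{proof}[Proof of Theorem~\ref{th:local}]
By the previous theorems we may assume that $a\ge4$. Suppose that $N$ has small
slope $\delta$ over $P$, and let $P_L$ be a plane with the smallest shadow.
Since $\det(I-L^TA)\ge(1-\delta)^a$, equations \eqref{e:num} and
\eqref{e:ratio} give
$$s(P)\ge s(P_L)\ge\frac{(1-\delta)^a}{\sqrt{1-\|L\|^2}}\;s(P).$$
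Thus $L\to0$ as $\delta\to0$, and by continuity the slope of $N$ over $P_L$
also tends to $0$. Replacing $P$ by $P_L$, we may assume both that $\omega_1=0$
and that $\delta\le\frac12$ is as small as we like.

Along $N$ we have $x=R\theta$, $y=f=Ax$ and $dy=A\,dx$. Hence $|f|\le\delta R$,
so $R^2\le\frac43$. Moreover $R\,dR=f\cdot dy$, so $|dR|\le\delta^2|dx|$. Since
$dx=R\,d\theta+\theta\,dR$, it follows that
$$|dx|\le2|d\theta|,\qquad |dy|\le2\delta|d\theta| .$$
By \eqref{e:coeff}, for $k\ge1$ each coefficient of $\omega_k$ in orthonormal
coordinates has the form
$$\pm\int_N y_{j_1}\,dy_{j_2}\wedge\dots\wedge dy_{j_k}\wedge
dx_{i_1}\wedge\dots\wedge dx_{i_{a-k}} .$$
Its absolute value is at most $2^{a-1}\delta^{k-1}\int_S|f|\,d\theta$. By the
Cauchy--Schwarz inequality there is a constant $C=C(a,b)$ with
$$\sum_{k\ge3}|\omega_k|^2\le C\delta^4\int_S|f|^2\,d\theta .$$
On the other hand $R^a\ge1+|f|^2$, so
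$s(P)\ge v_a+\frac1a\int_S|f|^2\,d\theta$. Substituting into \eqref{e:signs},
we obtain
$$Q(\omega)\ge v_a^2+\Bigl(\frac{2v_a}{a}-C\delta^4\Bigr)
\int_S|f|^2\,d\theta .$$
For small $\delta$, this exceeds $v_a^2$ unless $f=0$, in which case $N$ is
flat.
\end{proof}

\end{document}
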